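# A model-free hybrid bootstrap for linear spectral statistics in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known consistent bootstraps for linear spectral statistics of large sample covariance matrices assume independent components or an elliptical law. We give one bootstrap that is consistent under only a variance bound for quadratic forms and a Lindeberg-type condition. It adapts the hybrid principle that Kreiss and Paparoditis used for Whittle estimators. We also prove the central limit theorem in this generality. Its mean and variance contain a term quadratic in the fourth cumulant tensor, and an explicit example shows that this term need not vanish.

## 1. Introduction

Let $x,x_1,\dots,x_n$ be i.i.d. centred vectors in $\mathbb R^p$ with covariance $\Sigma$. Their law may depend on $n$. Put $y=p/n$ and $S=n^{-1}\sum_i x_ix_i^T$. Let $\mu_\Sigma$ be the Marchenko–Pastur law determined by $y$ and the spectrum of $\Sigma$. Many tests on covariance matrices rest on a linear spectral statistic

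$$L(f)=\operatorname{tr}f(S)-p\int f\,d\mu_\Sigma .$$

The problem is to estimate the law of $L(f)$ from one sample when $p\asymp n$, without a model for the dependence among the coordinates.

**Known bootstraps.** Efron's bootstrap fails in this regime [EP]. The consistent methods I know of are each tied to a model.

- Lopes, Blandino and Aue [LBA] assume independent components and resample from a fitted model of that type.
- Wang and Lopes [WL] do the same for elliptical laws.
- Dette and Rohde [DR] resample nonparametrically. They assume independent components with fourth moment $3$, and a known way to select a representative subset of coordinates.

**Known limit theorems.** Central limit theorems hold for independent components [BS, NY], elliptical laws [HLLZ], and certain unconditional isotropic laws [GLPP]. The most general is due to Yin and Zhou [YZ]. Its non-Gaussian correction is linear in the fourth cumulant. It assumes bounds on all moments of quadratic forms, confinement of the spectrum, and a stability condition that lets one replace resolvents by deterministic matrices inside the cumulant. They estimate the correction for a sphericity test.

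Concentration of quadratic forms alone is known to give the Marchenko–Pastur law [BZ], local laws [FMPW, MM] and the Tracy–Widom law [CL].

**What is new.**

1. One bootstrap is consistent for independent components with four moments, for elliptical and log-concave laws, and for nonlinear time series, among others (Theorem 1 and Section 8). It is not told which case holds.
2. The central limit theorem holds with no structural, stability or confinement hypothesis (Theorem 2). It covers all centred log-concave laws with bounded covariance.
3. A correction linear in the fourth cumulant is not enough, even for bounded, three-wise independent coordinates (Theorem 3). A quadratic term was seen before for one statistic of heavy-tailed correlation matrices [LPXZ], where our variance bound fails.

**The idea.** Kreiss and Paparoditis [KP], building on [MPK], start from a bootstrap that reproduces only second-order structure. They compute a variance from subsamples of the data, subtract its second-order part, and use the remainder to rescale the bootstrap. We do the same, starting from a Gaussian bootstrap. Our subsamples omit one or two observations and are combined as in the iterated jackknife [H]. Here the mean must be corrected too, and the same subsamples do this.

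## 2. Results

Write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms, $d_{BL}$ for the bounded Lipschitz metric, and UI for "uniformly integrable". For a constant $K$ we assume:

**(A)** $K^{-1}\le y\le K$ and $\|\Sigma\|\le K$.

**(B)** $\operatorname{Var}(x^TAx)\le K\|A\|_F^2$ for every real symmetric $A$.

**(C)** The family $\{(u^Tx)^4:|u|=1,\ n\ge1\}$ is UI. For each integer $k\ge0$, so is $\{n^{-1}(x^T\Sigma^kx-\operatorname{tr}\Sigma^{k+1})^2:n\ge1\}$.

By (A) and (B), the families in (C) are already bounded in $L^1$.

Fix $f=(f_1,\dots,f_r)^T$ with real $f_k\in C_c^\infty(\mathbb R)$, and put $L=L(f)\in\mathbb R^r$. Polynomials and the logarithm are treated at the end of Section 6. Divided differences of the derivative $f'$ are written $f'[t_1,\dots,t_k]$.

### The bootstrap

For a set $J$ of indices, let $S_J=S-n^{-1}\sum_{i\in J}x_ix_i^T$. Let $N_J(t)$ count the eigenvalues of $S_J$ above $t$, and let $N=N_\emptyset$. Define

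$$\xi_i=N-N_i,\qquad \bar\xi=\frac1n\sum_i\xi_i,\qquad \xi_{ij}=N-N_i-N_j+N_{ij},$$

$$\hat C(s,t)=\sum_i(\xi_i-\bar\xi)(s)\,(\xi_i-\bar\xi)(t)-\sum_{i<j}\xi_{ij}(s)\,\xi_{ij}(t).$$

**Step 1.** Choose a diagonal matrix $\hat\Lambda$ with $0\le\hat\Lambda\le(\|S\|+1)I$ that minimizes the $d_{BL}$-distance from $\mu_{\hat\Lambda}$ to the spectral distribution of $S$.

**Step 2.** Draw $n$ vectors from $\mathcal N(0,\hat\Lambda)$. Compute from them the kernel $C^*$ and the statistic $L^*$, centred with $\mu_{\hat\Lambda}$. With $E^*$ denoting expectation given the data, put

$$B^*=E^*L^*,\qquad V^*=\operatorname{Cov}^*L^*,\qquad Z^*=(V^*)^{-1/2}(L^*-B^*).$$

**Step 3.** Put $\hat H=\hat C-E^*C^*$ and

$$\hat B=B^*+\frac12\iint f'[s,t]\,\hat H(s,t)\,ds\,dt,\qquad \hat V=V^*+\iint f'(s)f'(t)^T\hat H(s,t)\,ds\,dt .$$

**Step 4.** Output $L^\sharp=\hat B+\hat V_+^{1/2}Z^*$, where $\hat V_+$ is the positive part of $\hat V$.

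There is no block length or bandwidth to choose. A superscript $G$ will refer to a sample from $\mathcal N(0,\Sigma)$.

**Theorem 1.** *Under (A)–(C), $\hat B-EL\to0$ and $\hat V-\operatorname{Cov}L\to0$ in probability. If $\liminf\lambda_{\min}(\operatorname{Cov}L^G)>0$, then*

$$d_{BL}\big(\operatorname{Law}(L^\sharp\mid x_1,\dots,x_n),\operatorname{Law}(L)\big)\to0\quad\text{in probability.}$$

*The nondegeneracy condition is unnecessary if $Z^*$ is replaced by a standard normal vector. Step 1 may be replaced by any positive semidefinite estimator satisfying, for some constant $K'$,*

$$P(\|\hat\Lambda\|\le K')\to1,\qquad d_{BL}(\mu_{\hat\Lambda},\mu_\Sigma)\to0\ \text{ in probability.}\tag{1}$$

### The limit law

Let $m(z)$ be the Stieltjes transform of the probability measure $(1-y)\delta_0+y\mu_\Sigma$. It is characterized by

$$z=-1/m+n^{-1}\operatorname{tr}\Sigma(I+m\Sigma)^{-1},\qquad \operatorname{Im}m/\operatorname{Im}z>0 .$$

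Put $\omega=-1/m$ and $U_z=(\Sigma-\omega(z))^{-1}$.

Let $\kappa$ be the fourth cumulant tensor of $x$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of tensors. For complex matrices define

$$\tau(A,B)=n^{-1}\operatorname{tr}(A\Sigma B\Sigma),\qquad \kappa(A,B)=\sum\kappa_{ijkl}A_{ij}B_{kl},$$

$$\Theta(A_1,A_2,A_3,A_4)=n^{-2}\langle\kappa,(A_1\otimes A_2\otimes A_3\otimes A_4)\kappa\rangle .$$

For nonreal $z,w$ put

$$a(z,w)=\tau(U_z,U_w),\quad \alpha(z,w)=n^{-1}\kappa(U_z,U_w),\quad \gamma(z,w)=\Theta(U_z,U_z,U_w,U_w),$$

and $W=\alpha+\gamma/2$.

For scalar $f\in C_c^\infty$, apply the Helffer–Sjöstrand formula to an almost analytic extension of $f'$. This gives a complex measure $\pi_f$ on a bounded part of $\mathbb C\setminus\mathbb R$ with

$$f'(t)=\int\frac{\pi_f(dz)}{t-z},\qquad \int|\operatorname{Im}z|^{-k}\,|\pi_f|(dz)<\infty\ \text{ for all }k .$$

Taking divided differences gives

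$$\int\prod_{l=1}^k(t_l-z)^{-1}\,\pi_f(dz)=(-1)^{k-1}f'[t_1,\dots,t_k].\tag{2}$$

**Theorem 2.** *Assume (A)–(C).*

*(a) We have $d_{BL}(\operatorname{Law}(L),\mathcal N(EL,\operatorname{Cov}L))\to0$, and*

$$\operatorname{Cov}(L(f_k),L(f_l))=\iint\big[-2\log(1-a(z,w))+W(z,w)\big]\,\pi_{f_k}(dz)\,\pi_{f_l}(dw)+o(1).$$

*(b) The mean is*

$$EL(f_k)=\frac12\int\big[\log(1-a(z,z))-W(z,z)\big]\,\pi_{f_k}(dz)+o(1).$$

*(c) Let $s_-=\lambda_{\min}(\Sigma)(1-\sqrt y)_+^2$ and $s_+=\|\Sigma\|(1+\sqrt y)^2$. For each $\varepsilon>0$, the spectrum of $S$ lies in $[s_--\varepsilon,s_++\varepsilon]$ with probability tending to one.*

All logarithms are principal. The term $\gamma$ is negligible if $\|\kappa\|_F=o(n)$, as in independent component and elliptical models. In general it is not.

**Theorem 3.** *Let $p=n$ and $\Sigma=I$. Under (A)–(C) and $\|\kappa\|_F=o(n)$, the statistic $\operatorname{tr}(S-2I)^2$ is asymptotically normal with variance $4$. For $n=(3^d-1)/2$ there are laws satisfying (A)–(C), with bounded and three-wise independent coordinates, for which the asymptotic variance is $5$.*

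As in [LBA, WL, DR], the data are centred and the fluctuations are of order one. Regimes with diverging fluctuations, some of which [YZ] treat, are excluded by (B).

## 3. Preliminaries

### Cited results

We use the martingale central limit theorem, Burkholder's inequality, and the Efron–Stein inequality in the form $\operatorname{Var}F\le\sum_iE|F-F_i|^2$, where $F_i$ does not depend on $x_i$. We also use three results on random matrices.

**(F1)** [BZ, applied along subsequences.] Assume (A), and $\operatorname{Var}(x^TAx)=o(n^2)$ for matrices $A$ of bounded norm. Then the $d_{BL}$-distance from the spectral distribution of $S$ to $\mu_\Sigma$ tends to zero in probability.

**(F2)** [NY, Theorem 3, real Gaussian case.] Under (A), for $f\in C_c^\infty$,

$$EL^G(f)=\frac12\int\log(1-a(z,z))\,\pi_f(dz)+o(1).$$

In [NY] this is the Helffer–Sjöstrand integral for $f$ of the function $n^{-1}\operatorname{tr}(\Sigma^2U_z^3)/(1-a(z,z))^2$. By (3) below, that function equals $-\frac12\frac{d}{dz}\log(1-a(z,z))$. One integration by parts gives the form above.

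**(F3)** [DS, Theorem II.13.] The largest singular value of a $p\times n$ standard Gaussian matrix exceeds $\sqrt n+\sqrt p+t$ with probability at most $e^{-t^2/2}$. If $p\le n$, the same bound holds for the smallest being below $\sqrt n-\sqrt p-t$. A standard consequence is $\operatorname{supp}\mu_\Sigma\subset[s_-,s_+]$.

### Conventions

The points $z,w$ are nonreal, and $\eta=|\operatorname{Im}z|$. On a quantity depending on $z$, a prime means evaluation at $w$. Constants $C$ may depend on $K,z,w$, while $C_0$ depends only on $K$. The operator $E_k$ conditions on $x_1,\dots,x_k$, and $E^J$ integrates out $(x_i)_{i\in J}$.

Call a sequence of functions of $z$, or of $(z,w)$, *moderate* if on bounded sets it is bounded, uniformly in $n$, by a constant times fixed negative powers of $|\operatorname{Im}z|$ and $|\operatorname{Im}w|$. By dominated convergence, a moderate sequence that tends to zero pointwise has integrals $o(1)$ against the measures $\pi_f$.

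### Deterministic bounds

Put $b=z/\omega=-zm$ and $Q=U_z/b=(b\Sigma-z)^{-1}$. The equation for $m$ reads

$$z=\omega-\omega\,n^{-1}\operatorname{tr}\Sigma U_z=\omega+n^{-1}\operatorname{tr}\Sigma-n^{-1}\operatorname{tr}\Sigma^2U_z .$$

Hence

$$1-b=n^{-1}\operatorname{tr}\Sigma U_z,\qquad z-w=(\omega(z)-\omega(w))(1-a(z,w)).\tag{3}$$

Take $w=\bar z$. Since $a(z,\bar z)\ge0$, we get $|\operatorname{Im}\omega|\ge\eta$. Also $|m|\ge|\operatorname{Im}m|\ge\eta/(|z|+C_0)^2$. With Cauchy–Schwarz this gives

$$\|U_z\|\le\frac1\eta,\qquad 1-a(z,\bar z)\ge\frac{\eta^2}{(|z|+C_0)^2},\qquad |a(z,w)|^2\le a(z,\bar z)\,a(w,\bar w).\tag{4}$$

So $1/(1-|a|)$ is moderate, and $|b|$, $1/|b|$ and $\|Q\|$ are at most $C$.

For symmetric $A,B$,

$$\Gamma(A,B):=E(x^TAx-\operatorname{tr}\Sigma A)(x^TBx-\operatorname{tr}\Sigma B)=2n\tau(A,B)+\kappa(A,B).$$

Since $\kappa(A,B)$ depends only on the symmetric parts, (B) gives for all complex matrices

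$$|\kappa(A,B)|\le C_0\|A\|_F\|B\|_F.\tag{5}$$

Thus $\kappa$, viewed as a $p^2\times p^2$ matrix $\mathcal K$, has bounded norm. As $n^2\Theta=\operatorname{tr}[(A_1\otimes A_2)^T\mathcal K(A_3\otimes A_4)\mathcal K]$, we obtain

$$|\Theta(A_1,A_2,A_3,A_4)|\le C_0n^{-2}\|A_1\|_1\|A_2\|_1\|A_3\|\|A_4\|.\tag{6}$$

Because $\kappa$ is fully symmetric, so is $\Theta$. The trace norms in (6) may therefore be placed on any two arguments. Both $\alpha$ and $\gamma$ are moderate.

Write $M=Ex^{\otimes4}=\kappa+\Pi_1+\Pi_2+\Pi_3$, where the $\Pi_k$ are the three pairings of two copies of $\Sigma$. Let $A,B$ be symmetric with bounded norm, and $\mathcal T=A\otimes A\otimes B\otimes B$. Each $\langle\kappa,\mathcal T\Pi_k\rangle$ equals $\kappa(A\Sigma A,B\Sigma B)$ or $\kappa(A\Sigma B,A\Sigma B)$, which is $O(n)$ by (5). For $k\ne l$, $\langle\Pi_k,\mathcal T\Pi_l\rangle$ is a single trace, so it is also $O(n)$. Therefore

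$$n^{-2}\langle\kappa,\mathcal TM\rangle=\Theta(A,A,B,B)+O(1/n),\tag{7}$$

$$n^{-2}\langle M,\mathcal TM\rangle=\Theta(A,A,B,B)+\tau(A,A)\tau(B,B)+2\tau(A,B)^2+O(1/n).\tag{8}$$

### Deleting observations

Put $R_J=(S_J-z)^{-1}$, $R=R_\emptyset$, and

$$q_i=\frac{x_i^TR_ix_i}n,\quad g_i=\frac{\operatorname{tr}\Sigma R_i}n,\quad \delta_i=q_i-g_i,\quad \beta_i=\frac1{1+q_i},\quad q_{ij}=\frac{x_i^TR_{ij}x_j}n .$$

The Sherman–Morrison formula, the inequality $|1+q_i|\ge\eta|R_ix_i|^2/n$, and (B) give

$$R-R_i=-\frac{\beta_i}nR_ix_ix_i^TR_i,\quad Rx_i=\beta_iR_ix_i,\quad \|R-R_i\|_1\le\frac1\eta,\quad E^i|\delta_i|^2\le\frac{C_0}{n\eta^2}.\tag{9}$$

The closed convex set

$$\Omega_z=\{\zeta:\operatorname{Im}\zeta/\operatorname{Im}z\ge0,\ \operatorname{Im}(z\zeta)/\operatorname{Im}z\ge1\}$$

contains $1+\operatorname{tr}AR_J$ for every $A\ge0$. It avoids $(-\infty,0]$, and $|\zeta|\ge\eta/|z|$ on it. So $|\beta_i|\le|z|/\eta$, and the first two derivatives of $\log$ on $\Omega_z$ are bounded by $|z|/\eta$ and $(|z|/\eta)^2$.

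Let $T_z=\operatorname{tr}\log(I-S/z)$. Then

$$\operatorname{tr}f(S)=pf(0)+\int T_z\,\pi_f(dz).\tag{10}$$

Deleting $x_i$ decreases $T_z$ by $\ell_i:=\log(1+q_i)$. This is the determinant lemma, and the branch is checked by scaling $x_i$ continuously to zero. Taylor's formula on $\Omega_z$ gives

$$E^i|\ell_i-\log(1+g_i)|^2+|E^i\ell_i-\log(1+g_i)|\le\frac{C_0|z|^2}{n\eta^4}.\tag{11}$$

Both (9) and (11) remain true when $S_i$ is replaced by any positive semidefinite matrix independent of $x_i$.

## 4. Three lemmas

**Lemma 1.**

*(a) $\beta_i-b\to0$ and $(1+g_i)^{-1}-b\to0$ in $L^2$.*

*(b) $\|ER-Q\|\to0$ and $\|ER_1-Q\|\to0$.*

*(c) The sequences $n|\delta_1|^2$ and $n^2|q_{12}|^4$ are UI.*

*Proof.* (a) We have $p+z\operatorname{tr}R=\operatorname{tr}SR=n-\sum_i\beta_i$. So (F1) gives $E\beta_1-b\to0$. By (9) and Efron–Stein, both $\delta_1$ and $g_1-Eg_1$ tend to zero in $L^2$. Since $1/\zeta$ is Lipschitz on $\Omega_z$, both $\beta_1$ and $(1+g_1)^{-1}$ are within $o(1)$ in $L^2$ of the constant $(1+Eg_1)^{-1}$. That constant must be $b+o(1)$.

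(b) We have $R-Q=R(b\Sigma-S)Q$, and by (9),

$$E\,R(b\Sigma-S)=b\,E(R-R_1)\Sigma-E(\beta_1-b)R_1x_1x_1^T .$$

Test this against unit vectors, using $E|v^Tx|^4\le C_0|v|^4$. By (9), $\|E(R-R_1)\|=O(1/n)$. The last term has norm at most $C\|\beta_1-b\|_{L^2}$.

(c) We use two elementary facts. Conditional expectations of a UI family are UI. Also, $XY$ is UI if $X$ is UI and $\mathcal F$-measurable, and the conditional laws of $Y$ given $\mathcal F$ form a UI family.

By (B), $|x|^2/n$ has bounded mean and vanishing variance, so $|x|^4/n^2$ is UI. Conditioning on everything except $x_1$ and using (C) proves the claim for $q_{12}$.

For $\delta_1$, split $R_1=(R_1-ER_1)+ER_1$. For a real unit vector $u$,

$$\sqrt n\,u^T(R_1-ER_1)u=n^{-1/2}\sum_{j\ge2}(E_j-E_{j-1})Y_j,\qquad Y_j=n\,u^T(R_1-R_{1j})u .$$

Here $|Y_j|\le C|u^TR_{1j}x_j|^2$, so the $|Y_j|^2$ are UI over $u,j,n$. Truncate $Y_j$ at a level $c$. The bounded parts contribute a sum with bounded fourth moment, by Burkholder's inequality. The rest contributes a sum whose $L^2$ norm tends to zero uniformly as $c\to\infty$. Hence the left side has UI squares, over all $u$ and $n$.

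Condition on $x_1$ and take $u=x_1/|x_1|$. Then $n^{-1/2}x_1^T(R_1-ER_1)x_1$ has UI squares. So does its image under $E^1$.

It remains to treat the deterministic matrix $ER_1$. The functions $\sigma\mapsto1/(b(\sigma-\omega))$ are uniformly bounded and Lipschitz on $[0,K]$. So for each $\varepsilon>0$ there are polynomials $P_n$, with bounded degree and coefficients, such that $\|Q-P_n(\Sigma)\|\le\varepsilon$. The centred quadratic form of $n^{-1/2}P_n(\Sigma)$ has UI squares by (C). That of $n^{-1/2}(ER_1-P_n(\Sigma))$ has $L^2$ norm at most $C\varepsilon+o(1)$, by (B) and part (b). Since $\varepsilon$ is arbitrary, the claim follows. ∎

By Taylor's formula, $\ell_i-\log(1+g_i)-b\delta_i$ equals $\delta_i$ times a bounded factor that tends to zero in probability. Lemma 1(c) therefore gives

$$\ell_i=\log(1+g_i)+b\delta_i+e_i,\qquad nE|e_i|^2\to0.\tag{12}$$

**Lemma 2.** *Take a pool of $2n$ independent copies of $x$. For $l=1,\dots,4$, let $G_l$ be the resolvent at a fixed nonreal $z_l$ of $n^{-1}\sum x_ix_i^T$, summed over a nonrandom set of between $n-2$ and $n$ members of the pool. Then, uniformly in these sets,*

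$$\Theta(G_1,\dots,G_4)-\Theta(Q(z_1),\dots,Q(z_4))\to0\quad\text{in }L^2 .$$

*Proof.* Reveal the pool one vector at a time, and consider the four Doob martingales. They have bounded operator norm. By (9), their increments have bounded trace norm.

Evaluate $\Theta$ on these martingales and expand each step by multilinearity. By (6), the terms with exactly one increment are martingale differences bounded by $C/n$. The terms with two or more increments are bounded by $C/n^2$. Summing over the $2n$ steps,

$$\|\Theta(G_1,\dots,G_4)-\Theta(EG_1,\dots,EG_4)\|_{L^2}\le Cn^{-1/2}.$$

Finally $\|EG_l-Q(z_l)\|_1=o(n)$ by (9) and Lemma 1(b). Apply (6) again. ∎

The next lemma is the main step. It shows that resolvents cannot in general be replaced by $Q$ inside $\kappa$, and that the error is asymptotically linear in the number of shared observations.

**Lemma 3.** *Let $\bar R_k=E_kR$ and $t=k/n$, and evaluate $a,\alpha,\gamma$ at $(z,w)$. In $L^2$, uniformly in $0\le k\le n$,*

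$$bb'\tau(\bar R_k,\bar R_k')=\frac a{1-ta}+o(1),\qquad \frac{bb'}n\kappa(\bar R_k,\bar R'_k)=\alpha+t\gamma+o(1).$$

*Proof. Concentration.* Let $\Psi$ be $n\tau$ or $\kappa$, so that $|\Psi(A,B)|\le C\|A\|_F\|B\|_F$. For $i\le k$, write $\bar R_k=A+\Delta$ with $A=E_kR_i$. Then $\|\Delta\|_F\le C$, and

$$\Psi(\bar R_k,\bar R_k')-\Psi(A,A')=\Psi(\Delta,A')+\Psi(A,\Delta')+\Psi(\Delta,\Delta').$$

The last term is bounded. The first equals $\operatorname{tr}\Delta B$, where $\|B\|_F\le C\sqrt n$ and $B$ depends only on $(x_j)_{j\le k,\,j\ne i}$. By (9), its modulus is at most $Cn^{-1}E_k|x_i^TR_iBR_ix_i|$. By (B), its $L^2$ norm is at most $Cn^{-1}(\sqrt p+1)\sqrt n=O(1)$. The second term is treated in the same way.

Efron–Stein now gives $\operatorname{Var}(n^{-1}\Psi(\bar R_k,\bar R_k'))=O(1/n)$. It remains to compute the means.

*The mean of $\tau$.* This follows the scheme of [BS]. Let $G$ be the resolvent at $w$ after $x_{k+1},\dots,x_n$ are replaced by independent copies. The mean is $\phi=E\tau(R,G)$. Inserting $R=Q+Q(b\Sigma-S)R$ gives

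$$\phi=\tau(Q,EG)+\frac bnE\operatorname{tr}(R\Sigma G\Sigma Q\Sigma)-\frac1{n^2}\sum_jE\,\beta_j\,x_j^TR_j\Sigma G\Sigma Qx_j .$$

For $j>k$, $G$ is independent of $x_j$, and we put $G_j=G$. For $j\le k$, write $G=G_j-\tilde\beta_jG_jx_jx_j^TG_j/n$ as in (9).

If $A$ has bounded norm and is independent of $x_j$, then $x_j^TAx_j/n=\operatorname{tr}(\Sigma A)/n+O(n^{-1/2})$ in $L^2$. By Lemma 1(a) and (9), the terms with $G_j$ in place of $G$ cancel the middle term up to $o(1)$. Each $j\le k$ contributes in addition

$$\frac1nE\Big[\beta_j\tilde\beta_j\,\frac{x_j^TR_j\Sigma G_jx_j}n\,\frac{x_j^TG_j\Sigma Qx_j}n\Big]=\frac1n\Big(bb'E[\tau(R,G)\tau(G,Q)]+o(1)\Big).$$

By Efron–Stein and Lemma 1(b), $bb'\tau(G,Q)-a\to0$ in $L^2$. Hence $\phi=a/(bb')+ta\phi+o(1)$. By (4) we may solve for $\phi$.

*The mean of $\kappa$.* Let $D_j=\bar R_j-\bar R_{j-1}=(E_j-E_{j-1})(R-R_j)$. Orthogonality of martingale differences gives

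$$E\kappa(\bar R_k,\bar R_k')=\kappa(ER,ER')+\sum_{j\le k}E\kappa(D_j,D_j').$$

The first term is $\kappa(Q,Q')+o(n)$, by (5) and Lemma 1(b).

Put $X_j=-bR_jx_jx_j^TR_j/n$. Then

$$E\|R-R_j-X_j\|_F^2\le CE\big[|\beta_j-b|^2|x_j|^4/n^2\big]\to0,\qquad \|E_{j-1}X_j\|_F\le Cn^{-1/2}.$$

So by (5), $E\kappa(D_j,D_j')=E\kappa(E_jX_j,E_jX_j')+o(1)$.

Let $G$ now be $R_j'$ with $x_{j+1},\dots,x_n$ replaced by independent copies. Integrating out $x_j$ gives

$$E\kappa(E_jX_j,E_jX_j')=bb'n^{-2}E\langle\kappa,(R_j\otimes R_j\otimes G\otimes G)M\rangle .$$

By (7) and Lemma 2, this equals $bb'\Theta(Q,Q,Q',Q')+o(1)=\gamma/(bb')+o(1)$, uniformly in $j$. Summing over $j\le k$ finishes the proof. ∎

## 5. Proof of Theorem 2

### (a) Fluctuations

Write $T_z-ET_z=\sum_jd_j$, where $d_j=(E_j-E_{j-1})\ell_j$. By (12), $d_j=bE_j\delta_j+o(n^{-1/2})$ in $L^2$. Moreover,

$$E_{j-1}[E_j\delta_j\cdot E_j\delta_j']=n^{-2}\Gamma(E_{j-1}R_j,E_{j-1}R_j'),\qquad\|E_{j-1}R_j-\bar R_{j-1}\|_F\le C .$$

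Lemma 3 therefore gives, in $L^1$,

$$\sum_jE_{j-1}[d_jd_j']=\int_0^1\Big(\frac{2a}{1-ta}+\alpha+t\gamma\Big)dt+o(1)=-2\log(1-a)+W+o(1).\tag{13}$$

By (4) and (11), the $L^1$ norm of the error is moderate. Hence (13) may be integrated in each variable against any measure $\pi$ that is a finite combination of point masses, measures $\pi_f$, and their reflected conjugates. Since $\overline{T_z}=T_{\bar z}$, this covers the real and imaginary parts of the variables $\int T_z\,\pi(dz)$.

To check Lindeberg's condition, put $X_n(z)=\sqrt n\,(\ell_1-\log(1+g_1))$. For each $z$ its squares are UI by (12), and its $L^2$ norm is moderate by (11). With $\|\pi\|$ the total variation,

$$\Big\|\Big(\Big|\int X_n\,d\pi\Big|-c\|\pi\|\Big)_+\Big\|_{L^2}\le\int\sup_n\|(|X_n(z)|-c)_+\|_{L^2}\,|\pi|(dz).$$

The right side tends to zero as $c\to\infty$. So $\int X_n\,d\pi$ has UI squares. Taking conditional expectations, so do the variables $\sqrt n\int d_j\,d\pi$, over all $j$ and $n$. This implies Lindeberg's condition.

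The covariances are bounded. Apply the martingale central limit theorem along subsequences on which they converge, and use (10). This proves (a). It also proves that $T_z-ET_z$ is asymptotically Gaussian for each fixed $z$.

### (b) The mean

Gaussian vectors satisfy (B) and (C), with $W=0$. Put

$$r_n(z)=ET_z-ET_z^G+\tfrac12W(z,z).$$

Replace the observations by Gaussian ones, one at a time, and use (11). This gives $|ET_z-ET^G_z|\le C_0|z|^2\eta^{-4}$. Also $|W(z,z)|\le C_0(\eta^{-2}+\eta^{-4})$. So $r_n$ is analytic and moderate, and $\sup_n|r_n(\pm i\eta)|\to0$ as $\eta\to\infty$.

The determinant $e^{T_z}=\det(I-S/z)$ is an affine function of each $x_ix_i^T$. Its mean therefore depends only on $\Sigma$, as in [MSS]:

$$Ee^{T_z}=Ee^{T_z^G}.\tag{14}$$

To combine this with (a) we need uniform integrability. Let $\zeta_j=\ell_j-E^j\ell_j$, so that $d_j=E_j\zeta_j$. By (9) and (11),

$$E^j|e^{\zeta_j}|^2=\frac{|1+g_j|^2+E^j|\delta_j|^2}{|\exp E^j\ell_j|^2}\le1+\frac Cn .$$

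Jensen's inequality gives $E_{j-1}|e^{d_j}|^2\le1+C/n$. Hence $E|e^{T_z-ET_z}|^2\le e^C$.

Asymptotic normality and (13) now yield

$$Ee^{T_z-ET_z}=\exp\{-\log(1-a(z,z))+\tfrac12W(z,z)\}+o(1),$$

with a bounded exponent. The same holds for the Gaussian sample with $W=0$. By (14), $e^{r_n(z)}\to1$.

By Montel's theorem, $(r_n)$ is a normal family. Every limit point takes values in $2\pi i\mathbb Z$, so it is constant on each half-plane. The constant is zero, by the decay at $\pm i\infty$. Thus $r_n\to0$ pointwise, and

$$E\operatorname{tr}f(S)-E\operatorname{tr}f(S^G)=-\frac12\int W(z,z)\,\pi_f(dz)+o(1).\tag{15}$$

Together with (F2), this proves (b).

### (c) Confinement

Let $\sigma_1,\dots,\sigma_p$ be the eigenvalues of $\Sigma$. The function $(\sigma_k-\omega(z))^{-1}$ preserves the upper half-plane and behaves like $-1/z$ at $i\infty$. It is therefore the Stieltjes transform of a probability measure $\rho_k$. Since $1-b=y\int t(t-z)^{-1}\mu_\Sigma(dt)$, identity (3) gives

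$$\sum_k\sigma_k\rho_k(dt)=p\,t\,\mu_\Sigma(dt).\tag{16}$$

So $\rho_k$ is supported in $[s_-,s_+]$ whenever $\sigma_k>0$. The tensor $\kappa$ vanishes in directions of $\ker\Sigma$. Hence $W(z,z)$ is a linear combination of products of two or four Stieltjes transforms of measures on $[s_-,s_+]$. By (2), the integral in (15) vanishes if $f$ is affine near that interval.

Pass to a subsequence along which $s_\pm$ converge. Choose a smooth $\varphi\ge0$ that vanishes near the limiting interval, is at least $1$ outside its $\varepsilon/2$-neighbourhood, and equals $t$ for large $t$. Choose $f\in C_c^\infty$ equal to $t-\varphi(t)$ for $t\ge-1$.

Since $E\operatorname{tr}S=E\operatorname{tr}S^G$, equation (15) gives $E\operatorname{tr}\varphi(S)=E\operatorname{tr}\varphi(S^G)+o(1)$. This tends to zero by (F3). Markov's inequality proves (c). ∎

## 6. Proof of Theorem 1

### The subsample kernel

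Define $\mathcal J(z,w)=\iint\hat C(s,t)(s-z)^{-1}(t-w)^{-1}\,ds\,dt$. By (2),

$$\iint f_k'(s)f_l'(t)\,\hat C\,ds\,dt=\iint\mathcal J\,d\pi_{f_k}\,d\pi_{f_l},\qquad \iint f_k'[s,t]\,\hat C\,ds\,dt=-\int\mathcal J(z,z)\,\pi_{f_k}(dz).\tag{17}$$

Put $\psi=a/(1-a)$ and

$$\mathcal J_\Sigma(z,w)=2\psi(z,w)-\psi(z,w)^2-\tfrac12\psi(z,z)\psi(w,w).$$

**Proposition 4.** *The sequence $E|\mathcal J-\mathcal J_\Sigma-W|$ is moderate and tends to zero pointwise.*

*Proof.* Since $T_z=\int_0^\infty N(t)(t-z)^{-1}dt$, we have $\mathcal J=\mathcal J_1-\mathcal J_2$, where

$$\mathcal J_1=\sum_i(\ell_i-\bar\ell)(\ell_i'-\bar\ell'),\qquad \mathcal J_2=\sum_{i<j}\ell_{ij}\ell_{ij}'.$$

Here bars denote averages over $i$, and

$$\ell_{ij}=\log(1+q_i)-\log(1+x_i^TR_{ij}x_i/n).$$

The two arguments lie in $\Omega_z$. By (9), they differ by $-q_{ij}^2/(1+x_j^TR_{ij}x_j/n)$. By Lemma 1, both are $1/b+o(1)$ in probability. Consequently

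$$\ell_{ij}=-\theta_{ij}q_{ij}^2,\qquad|\theta_{ij}|\le(|z|/\eta)^2,\qquad\theta_{ij}-b^2\to0\ \text{ in probability.}\tag{18}$$

We have $E|q_{ij}|^4\le C_0n^{-2}\eta^{-4}$ and $|g_i-n^{-1}\operatorname{tr}\Sigma R|\le K/(n\eta)$. With (11) and (18), these bounds show that $E|\mathcal J|$ is moderate. With (12) and Lemma 1(c), they give in $L^1$

$$\mathcal J_1=bb'\Big(\sum_i\delta_i\delta_i'-n\bar\delta\bar\delta'\Big)+o(1),\qquad \mathcal J_2=(bb')^2\sum_{i<j}(q_{ij}q_{ij}')^2+o(1).$$

We next prove a law of large numbers. Let $J$ run either over singletons, with $Y_i=\sqrt n(\delta_i,\delta_i')$, or over pairs, with $Y_{ij}=\sqrt n(q_{ij},q_{ij}')$. Let $h$ be continuous, with $h(Y_J)$ UI. We claim that

$$\text{the average over }J\text{ of }h(Y_J)-E^Jh(Y_J)\text{ tends to zero in }L^1.\tag{19}$$

By tightness and uniform integrability, we may assume that $h$ is bounded and Lipschitz. Put $Z_J=h(Y_J)-E^Jh(Y_J)$, and let $J_1,J_2$ be disjoint. By (9), $\|R_{J_1}-R_{J_1\cup J_2}\|_F\le C$. So deleting the observations in $J_2$ changes $Y_{J_1}$ by $O(n^{-1/2})$ in $L^2$. This uses (B) for singletons, and $E|x_1^TAx_2|^2\le K^2\|A\|_F^2$ for pairs.

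Thus $Z_{J_1}$ is within $o(1)$ in $L^2$ of a variable that does not depend on $(x_i)_{i\in J_2}$. Since $E^{J_2}Z_{J_2}=0$, the covariance of $Z_{J_1}$ and $Z_{J_2}$ tends to zero. The proportion of non-disjoint $J_1,J_2$ also tends to zero. This proves (19).

Taking $h$ to be a coordinate shows that $\sqrt n\,\bar\delta\to0$ in $L^1$. Its squares are UI, so the convergence also holds in $L^2$.

Taking $h(u,v)=uv$, and using (9) and Lemma 3 with $k=n$, gives

$$\mathcal J_1=bb'n^{-1}\Gamma(R,R')+o(1)=2\psi+\alpha+\gamma+o(1).\tag{20}$$

For pairs take $h(u,v)=u^2v^2$. Then $E^{ij}h(Y_{ij})$ is the left side of (8), with $A=R_{ij}$ and $B=R'_{ij}$. By (9) and Lemmas 2 and 3,

$$\mathcal J_2=\tfrac12\big[\gamma+\psi(z,z)\psi(w,w)+2\psi(z,w)^2\big]+o(1).$$

Subtracting proves the proposition. ∎

### Step 1 satisfies (1)

A measurable minimizer exists, because the objective is continuous on a compact set. For any deterministic unit vector $u$, (B) gives $u^TSu-u^T\Sigma u\to0$ in probability. Hence

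$$\|S\|\ge\|\Sigma\|-o_P(1),\qquad\lambda_{\min}(S)\le\lambda_{\min}(\Sigma)+o_P(1).\tag{21}$$

So the diagonalization of $\Sigma$ is feasible with probability tending to one. The second half of (1) follows from (F1) and the triangle inequality. The first half follows from Theorem 2(c).

### Conclusion

First let $\Lambda$ be a deterministic sequence with bounded norm and $d_{BL}(\mu_\Lambda,\mu_\Sigma)\to0$. Then $\omega_\Lambda-\omega_\Sigma\to0$ locally uniformly off the real line. By (3), $1/(1-a)$ is the divided difference of $\omega$. Since $|1-a|\le2$, it follows that $a_\Lambda-a_\Sigma\to0$ pointwise, including on $z=w$.

Apply Theorem 2 and Proposition 4 to samples from $\mathcal N(0,\Lambda)$, for which $W=0$. Using (4), we find:

- $B^*-EL^G\to0$ and $V^*-\operatorname{Cov}L^G\to0$;
- $E^*\mathcal J^*-\mathcal J_\Sigma$ is moderate and tends to zero pointwise;
- $Z^*\Rightarrow\mathcal N(0,I_r)$, under the nondegeneracy condition.

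For random $\hat\Lambda$ satisfying (1), every subsequence has a further subsequence along which $\hat\Lambda$ is almost surely such a sequence. Hence (17) and Proposition 4 give

$$\hat V_{kl}=(\operatorname{Cov}L^G)_{kl}+\iint W\,d\pi_{f_k}\,d\pi_{f_l}+o_P(1),$$

$$\hat B_k=EL^G(f_k)-\frac12\int W(z,z)\,\pi_{f_k}(dz)+o_P(1).$$

By Theorem 2, these equal $(\operatorname{Cov}L)_{kl}+o_P(1)$ and $EL(f_k)+o_P(1)$. So both the law of $L$ and the conditional law of $L^\sharp$ approach $\mathcal N(EL,\operatorname{Cov}L)$. ∎

### Test functions without compact support

Let $f$ be smooth on $\mathbb R$. Fix cutoffs $\chi_k\in C_c^\infty$ equal to $1$ on $[0,k]$. Run the bootstrap with $f\chi_{\hat k}$, where $\hat k=\lceil(\|S\|+1)(1+\sqrt y)^2\rceil$.

By (21) and Theorem 2(c), with probability tending to one, $\hat k$ lies in a fixed finite set and is at least $s_++\frac12$. For such values $k$, $L(f)=L(f\chi_k)$ with probability tending to one. So the bootstrap consistently estimates the law of $L(f)$.

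Now suppose $\limsup y<1$ and $\liminf\lambda_{\min}(\Sigma)>0$. The same argument then covers functions smooth only on $(0,\infty)$, such as $\log$. Take $\chi_k\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/k,k]$, and raise $\hat k$ if necessary to $\lceil2/(\lambda_{\min}(S)(1-\sqrt y)^2)\rceil$.

## 7. Proof of Theorem 3

**The variance.** By Theorem 2(c) we may take $f\in C_c^\infty$ equal to $(t-2)^2$ near $[0,4]$. Here $U_z=u(z)I$. By (16), $u$ is the Stieltjes transform of $t\,\mu_I(dt)$, a probability measure with mean $2$. By (2), $\int u^k\,d\pi_f$ equals $-2$ for $k=2$ and vanishes for every other $k\ge1$.

Now $a=u(z)u(w)$, $\alpha=n^{-1}\kappa(I,I)\,a$ and $\gamma=n^{-2}\|\kappa\|_F^2\,a^2$. Expand the logarithm in Theorem 2(a), as (4) permits. The variance is

$$4+2\|\kappa\|_F^2/n^2+o(1).$$

It remains to construct a law with $\|\kappa\|_F^2\sim p^2/2$.

**The construction.** We use the projective ternary Reed–Muller code of order two. Index the coordinates by the $p=(3^d-1)/2$ points $u$ of the projective space of $\mathbb F_3^d$. Let $P$ be a uniformly random symmetric $d\times d$ matrix over $\mathbb F_3$. For symmetric $B$, put $e_B=\exp(2\pi i\operatorname{tr}(PB)/3)$. These variables are orthonormal, and $e_Be_{B'}=e_{B+B'}$. Set

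$$x_u=(e_{uu^T}+e_{-uu^T})/\sqrt2 .$$

Any three distinct matrices $uu^T$ are linearly independent. So the coordinates are three-wise independent. They are centred and bounded, $\Sigma=I$, and $x_u^2=1+x_u/\sqrt2$.

For $u\ne v$, the matrices $\pm uu^T\pm vv^T$ have column space $\operatorname{span}(u,v)$. Hence the matrices of four distinct points can be dependent only if the points form a projective line $\{u,v,u+v,u-v\}$. On a line the four matrices sum to zero, and this is the only relation up to sign.

So $\kappa=1/2$ on each of the $2p(p-1)$ ordered lines. Also $\kappa_{uuuu}=-3/2$, and all other entries vanish. Thus $\|\kappa\|_F^2=p(p-1)/2+9p/4$.

**Condition (B).** Two variables $x_ux_v-\mathbf 1_{u=v}$ are orthogonal unless their pairs span the same subspace. Each has variance at most $1$, and at most $12$ ordered pairs share a span. So $\operatorname{Var}(x^TAx)\le12\|A\|_F^2$.

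**Condition (C).** Since $|x|^2-p=\sum_ux_u/\sqrt2$, it suffices to bound $E(c^Tx)^6$ over unit vectors $c$. We have

$$(c^Tx)^3=\sum_{u,v,w\text{ distinct}}c_uc_vc_w\,x_ux_vx_w+3(c^Tx)\sum_uc_u^2x_u^2-2\sum_uc_u^3x_u^3 .$$

The last two terms are bounded in $L^2$. Expand the first in the $e_B$. The matrix $B=0$ does not occur.

A matrix $B$ of rank two or three arises only from triples in its column space, which has at most $13$ points. These terms contribute at most a constant times $\sum c_u^2c_v^2c_w^2\le1$ to the squared norm.

A matrix $B=\pm tt^T$ of rank one arises only when $\{u,v,w,t\}$ is a line. In such a line, any two points determine the other two up to order. With inner sums over these triples, Cauchy–Schwarz gives

$$\sum_t\Big(\sum|c_uc_vc_w|\Big)^2\le\sum_t\Big(\sum c_u^2\Big)\Big(\sum c_v^2c_w^2\Big)\le4 .$$

This proves (C). ∎

The example also shows that deleting pairs is needed. If the $\xi_{ij}$ are dropped from the kernel, then (20) gives $\hat V\to6$ instead of $5$.

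## 8. Models covered

Under (A), conditions (B) and (C) follow from

**(U)** the family $\{(x^TAx-\operatorname{tr}\Sigma A)^2:\|A\|_F\le1,\ n\ge1\}$ is UI.

Condition (U) is preserved by linear maps of bounded norm. It holds in each of the following cases.

1. **Independent components.** Let $x=Fv$, where $\|F\|$ is bounded. Let $v$ have finitely or infinitely many independent standardized coordinates with UI fourth powers. Truncate and recentre the coordinates. The centred form in the bounded parts has bounded fourth moment, and the remainder has uniformly small variance. Here $\|\kappa\|_F^2\le C\|F^TF\|_F^2=O(p)$.

2. **Elliptical laws.** Let $x=\rho\,\Sigma^{1/2}v$, where $v$ is uniform on the sphere of radius $\sqrt p$. Let $\rho$ be independent of $v$, with $E\rho^2=1$ and $p(\rho^2-1)^2$ UI. Write $\rho^2v^TAv-\operatorname{tr}A=\rho^2(v^TAv-\operatorname{tr}A)+(\rho^2-1)\operatorname{tr}A$. The spherical form has bounded fourth moment, and $|\operatorname{tr}A|\le\sqrt p$. Here $\kappa$ is $O(1/p)$ times $\Pi_1+\Pi_2+\Pi_3$, so $\|\kappa\|_F=O(1)$.

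3. **Log-concave laws.** Letwin [Le] proved $\operatorname{Var}(v^TAv)\le C\|A\|_F^2$, with a universal constant, for isotropic log-concave $v$. Moments of quadratic polynomials under log-concave laws are comparable [CW], which gives (U).

4. **Nonlinear time series.** Let $x$ consist of $p$ consecutive values of a centred stationary process with absolutely summable cumulants of orders two to eight. Expand $E(x^TAx-\operatorname{tr}\Sigma A)^4$ in cumulants. Every block of a contributing partition meets at least two of the four factors $A$. For fixed lags within the blocks, repeated Cauchy–Schwarz bounds the remaining sum by $\|A\|_F^4$. The sum over lags is finite.
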